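# A short proof of propagation of chaos for moderately interacting kinetic particles with singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Jabir, Menozzi, Röckner and Zhang proved quantitative propagation of chaos, in total variation and pathwise, for moderately interacting kinetic particles with a distributional kernel and α-stable noise, $1<\alpha\le2$. We give a short proof of their theorem. It uses real-valued martingales and a linear Gronwall argument, treats Brownian and jump noise together, and needs no Zvonkin transform. It also removes several hypotheses and gives a rate that is at least as good.

## 1. Introduction

### 1.1 The model

Fix $d\ge1$ and $\alpha\in(1,2]$, and write $z=(x,v)\in\mathbb R^{2d}$. For $p=(p_x,p_v)\in[1,\infty]^2$, let $\|\cdot\|_p$ be the norm of $L^{p_v}(dv;L^{p_x}(dx))$, let $p'$ be the conjugate pair, and put
$$\mathsf d(p)=\frac{(1+\alpha)d}{p_x}+\frac d{p_v}.$$
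Pairs are compared componentwise. These norms satisfy the inequalities of Hölder and Young [1]. They are invariant under translations, under $z\mapsto-z$, and under the shears $(x,v)\mapsto(x+tv,v)$.

Let $\chi(\omega_x,\omega_v)$ be smooth and even, equal to $1$ where $|\omega_x|^{1/(1+\alpha)}+|\omega_v|\le1$ and to $0$ where this quantity is at least $2$. Put $\chi_j(\omega)=\chi(2^{-(1+\alpha)j}\omega_x,2^{-j}\omega_v)$. Let $R_0$ and $R_j$, $j\ge1$, be the Fourier multipliers with symbols $\chi_0$ and $\chi_j-\chi_{j-1}$. The anisotropic Besov space $\mathbf B^s_p$ has norm $\sup_{j\ge0}2^{js}\|R_jf\|_p$.

Let $L$ be the Lévy process in $\mathbb R^d$ with generator $-(-\Delta)^{\alpha/2}$. The limit equation for $Z=(X,V)$ is
$$dX_t=V_t\,dt,\qquad dV_t=F_t(Z_t)\,dt+dL_t,\qquad F_t=b_t*\mu_t,\quad \mu_t=\operatorname{Law}(Z_t).\tag{1}$$
The standing assumption is that of [4].

**(H)** The kernel $b$ lies in $L^\infty(\mathbb R_+;\mathbf B^{\beta_b}_{p_b})$ and the probability measure $\mu_0$ lies in $\mathbf B^{\beta_0}_{p_0}$, where $p_b\le p_0'$, $\beta_b\le0$, $-1<\beta_0<0$, and
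$$0<\Lambda:=\mathsf d(p_b)-\mathsf d(p_0')-\beta_b-\beta_0<\alpha-1 .$$

Fix $\zeta\in(0,1]$ and a smooth, even, compactly supported probability density $\phi$. Set
$$\phi^N_t(x,v)=N^{(2+\alpha)\zeta d}\,\phi\big(N^{(1+\alpha)\zeta}(x-tv),N^\zeta v\big),\qquad b^N_t=b_t*\phi^N_t .$$
Let $\xi_1,\dots,\xi_N$ have law $\mu_0$ and let $L^1,\dots,L^N$ be copies of $L$, all independent. The particles $Z^{N,i}=(X^{N,i},V^{N,i})$ start from $\xi_i$ and solve
$$dX^{N,i}_t=V^{N,i}_t\,dt,\qquad dV^{N,i}_t=F^N_t(Z^{N,i}_t)\,dt+dL^i_t,\tag{2}$$
where $F^N_t=b^N_t*\mu^N_t$ and $\mu^N_t=\frac1N\sum_i\delta_{Z^{N,i}_t}$.

### 1.2 Known results

The limit equation was solved by Hao, Röckner and Zhang.

**Theorem A** ([5, Theorem 1.3, (A) and (i)]). *Under (H) there is $T>0$, depending on the data in (H), such that (1) has a unique weak solution on $[0,T]$. For $t>0$ the law $\mu_t$ has a smooth density, and for every $r\ge0$,*
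$$K_r:=\sup_{0<t\le T}t^{r/\alpha}\|\mu_t\|_{\mathbf B^{\beta_0+r}_{p_0}}<\infty .$$

In [5] this is stated on a given interval for small data. Since $\Lambda<\alpha-1$, kinetic rescaling gives the short-time form above. That form is also the starting point of [4] (see §1.4 and (2.1) there), where it defines the process $Z$ and the horizon $T=T_0$. We keep this horizon throughout.

The best previous result for (2) that I know is the main theorem of Hao, Jabir, Menozzi, Röckner and Zhang. Put
$$\theta=\mathsf d(p_b)-(1+\alpha)\beta_b,\qquad \theta_\alpha=\theta\vee\mathsf d\big((p_0\vee(\alpha,\alpha))'\big),\qquad \mathfrak m_\alpha=\frac1{(p_{0,x}\wedge p_{0,v}\wedge2)\vee\alpha}.$$
Let $\bar\beta_2=1-\Lambda$, and let $\bar\beta_\alpha=(\alpha-1-\Lambda)\wedge\frac{\alpha+\beta_0-\Lambda}2$ for $\alpha<2$.

**Theorem B** ([4, Theorem 1.2]). *Assume (H), that $\mu_0$ has moments of all orders, and that either $p_0>(\alpha,\alpha)$, or $\alpha=2$ and $p_0=(1,1)$. Let $0<\beta<\bar\beta_\alpha$, $\zeta<(1-\mathfrak m_\alpha)/\theta_\alpha$ and $\varepsilon>0$. Then*
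$$\sup_{t\le T}\|\operatorname{Law}(Z^{N,1}_t)-\mu_t\|_{\rm var}\le C\big(N^{-\beta\zeta}+N^{\mathfrak m_\alpha-1+\zeta\theta_\alpha+\varepsilon}\big).$$
*Suppose also that $\Lambda<\frac32\alpha-2$, that $1-\frac\alpha2<\beta\wedge\frac{\alpha+\beta_0-\Lambda}2$, and that $b$ is bounded in the mixed Besov space $\mathbf B^{1+\alpha/2,\,\alpha/2-1+\beta_b}_{p_b;x,\boldsymbol a}$ of [4]. Then the same bound holds for $\|\sup_{t\le T}|Z^{N,1}_t-Z^1_t|\|_{L^2(\Omega)}$, where $Z^1$ is the strong solution of (1) with data $(\xi_1,L^1)$.*

Moderate interaction goes back to Oelschläger [8]. The proof in [4] follows the semigroup method of Flandoli, Leimbach and Olivera [3] and of Olivera, Richard and Tomašević [9]. It estimates the mollified empirical density in a Besov norm. For this it uses martingale inequalities in UMD spaces and in spaces of martingale type, weighted anisotropic Besov estimates, and a quadratic Volterra inequality. It concludes with Schauder theory and a Zvonkin transform.

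Two recent papers treat related Brownian models. Hao, Zhang and Zhao [6] use Girsanov's theorem to obtain entropy bounds of order $k/N$ for $k$ unmollified kinetic particles with Kato-class kernels. Cazacu, Richard and Tomašević [2] use the mollified empirical density to obtain uniform-in-time rates for confined first-order systems with small $L^k$ kernels. Neither result covers jump noise or general distributional kernels. I know of no other proof of Theorem B.

### 1.3 What is new

The main contribution is a short proof of Theorem B. It yields the following stronger statement.

**Theorem 1.** *Assume (H) and $\mathbb E|\xi_1|<\infty$. Let $0<\beta<\alpha-1-\Lambda$, $\zeta\theta<\frac12$ and $\varepsilon>0$, and put*
$$\delta=N^{-\beta\zeta}+N^{-1/2+\zeta\theta+\varepsilon}.$$
*Then (1) has a unique strong solution $Z^i$ with data $(\xi_i,L^i)$, and for all $N\ge1$,*
$$\sup_{t\le T}\|\operatorname{Law}(Z^{N,1}_t)-\mu_t\|_{\rm var}+\Big\|\max_{i\le N}\sup_{t\le T}|Z^{N,i}_t-Z^i_t|\Big\|_{L^2(\Omega)}\le C\delta .$$
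*The constant depends only on the data in (H), on $T,K_0,K_4$ from Theorem A, and on $\phi,\mathbb E|\xi_1|,\beta,\zeta,\varepsilon$.*

Since $\bar\beta_\alpha\le\alpha-1-\Lambda$, $\mathfrak m_\alpha\ge\frac12$ and $\theta_\alpha\ge\theta$, **Theorem 1 contains both parts of Theorem B.** It also removes the restriction on $p_0$, a case left open in [4, Remark 1.5], and all the extra hypotheses for the pathwise bound. We neither use nor reprove the intermediate density estimate [4, Theorem 2.1].

Apart from textbook facts, the only input is Theorem A, which concerns the limit equation alone. The proof rests on three observations.

1. Only the force felt by the particles matters. Up to a negligible error, it is determined by polynomially many scalar averages $\langle\mu^N_t,f\rangle$. The test functions $f$ belong to a class that is stable under Duhamel's formula.
2. Stopping when a time integral of the force error reaches $1$ makes the estimate linear. It also makes each particle's martingale bounded, so no computation with the Lévy measure is needed.
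3. The force $F_t$ is Lipschitz in $v$ with a constant that is integrable in time. Its Lipschitz constant in $x$ is worse by a factor $1/t$. But two paths with the same starting point satisfy $|X_t-\tilde X_t|\le t\sup_{s\le t}|V_s-\tilde V_s|$, so Gronwall's lemma replaces the Zvonkin transform.

Testing against a backward semigroup, taking a union bound over a grid, and synchronous coupling [10] are classical devices. Stopping a mean-field error at a threshold that it is very unlikely to reach is in the spirit of Lazarovici and Pickl [7].

## 2. Deterministic estimates

We write $\lesssim$ for inequality up to a constant of the kind allowed in Theorem 1. Times lie in $(0,T]$. After changing $b$ on a null set of times, its Besov bound holds for every $t$. Since $\delta$ increases with $\varepsilon$, we may assume $\zeta\theta+\varepsilon<\frac12$. Set
$$q=p_0',\qquad \gamma=\frac{\Lambda+\beta}\alpha,\qquad \sigma=\gamma+\frac{\beta_0}\alpha,\qquad Q=N^{\zeta\theta+\varepsilon/2}.$$
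By (H), $\Lambda+\beta_0=\mathsf d(p_b)-\mathsf d(q)-\beta_b\ge0$. Hence
$$0<\sigma<\gamma<1-\tfrac1\alpha\le\tfrac1\alpha,\qquad 1\le Q\le N^{1/2},\qquad N^{\varepsilon/2}QN^{-1/2}\le\delta.\tag{3}$$

### The free semigroup

Let $\rho_t$ be the density of $(\int_0^tL_s\,ds,L_t)$, which is even, and put
$$P_tf(x,v)=(f*\rho_t)(x+tv,v).$$
This is the semigroup with generator $-(-\Delta_v)^{\alpha/2}+v\cdot\nabla_x$.

The density $\rho_1$ exists, is smooth, and has integrable derivatives of all orders. Indeed, its Fourier transform is $\exp(-\int_0^1|s\omega_x+\omega_v|^\alpha ds)$, and the integral is at least $c|\omega|^\alpha$. For $\alpha=2$ this is a nondegenerate Gaussian. For $\alpha<2$, removing the jumps larger than $1$ replaces $|y|^\alpha$ by a smooth exponent $\psi(y)\ge|y|^\alpha-C$ with polynomially bounded derivatives. Thus $\rho_1$ is a Schwartz function convolved with a probability measure.

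With $\ell=t^{-1/\alpha}$, scaling gives $\rho_t(x,v)=\ell^{(2+\alpha)d}\rho_1(\ell^{1+\alpha}x,\ell v)$. Therefore
$$\nabla_vP_tf(x,v)=(f*G_t)(x+tv,v),\qquad G_t(x,v)=\ell^{1+(2+\alpha)d}\,G_1(\ell^{1+\alpha}x,\ell v),\tag{4}$$
where $G_1=(\nabla_x+\nabla_v)\rho_1$. By Young's inequality and shear invariance,
$$\|\nabla_vP_tf\|_p\lesssim t^{-1/\alpha}\|f\|_p\qquad\text{for all }p\in[1,\infty]^2.\tag{5}$$

### Dyadic sums

Put $\tilde R_j=R_{j-1}+R_j+R_{j+1}$, with $R_{-1}=0$, so that $R_j=\tilde R_jR_j$. Young's inequality and scaling give Bernstein's inequality
$$\|\nabla_x^a\nabla_v^cR_jf\|_r\lesssim2^{j((1+\alpha)a+c+\mathsf d(p)-\mathsf d(r))}\|R_jf\|_p\qquad(p\le r).$$
In particular,
$$\|R_jb_t\|_q\lesssim2^{j(\Lambda+\beta_0)}\le2^{j\alpha\sigma}.\tag{6}$$
Splitting the sum at $2^j=\ell$ shows that
$$\sum_{j\ge0}2^{js}\min\{1,(\ell2^{-j})^n\}\lesssim\ell^s\qquad(0<s<n,\ \ell>0).\tag{7}$$

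**Lemma 2.** *Let $s>0$, $\ell\ge1\wedge T^{-1/\alpha}$ and $1+\frac1r=\frac1p+\frac1{\tilde p}$. Suppose that $\|\partial_x^a\partial_v^cg\|_{\tilde p}\le C_{a,c}A\ell^{(1+\alpha)|a|+|c|}$ for all multi-indices $a,c$. Then*
$$\|f*g\|_r\le C A\ell^s\|f\|_{\mathbf B^{-s}_p},$$
*with $C$ independent of $f$, $A$ and $\ell$.*

*Proof.* We always have $\|R_jg\|_{\tilde p}\lesssim A$. Fix an integer $n>s/2$. For $j\ge1$, the symbol of $R_j$ is a dilate of a fixed $C_c^\infty$ function that vanishes near $0$. Dividing that function by $(-|\omega|^2)^n$ gives
$$R_jg=\psi_j*\big(2^{-2(1+\alpha)j}\Delta_x+2^{-2j}\Delta_v\big)^ng,$$
with $\|\psi_j\|_{L^1}$ independent of $j$. Hence $\|R_jg\|_{\tilde p}\lesssim A\min\{1,(\ell2^{-j})^{2n}\}$. This also holds for $j=0$, because $\ell$ is bounded below. Now apply Young's inequality and (7) to $f*g=\sum_j\tilde R_jf*R_jg$. ∎

The next lemma collects all that we need about $b$ and $\mu$. Besov spaces do not appear after it.

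**Lemma 3.** *For $r,t\in(0,T]$ and $z\in\mathbb R^{2d}$:*

- **(a)** $\|b^N_t\|_\infty\lesssim Q$ *and* $\|\nabla b^N_t\|_\infty\lesssim N^3Q$;
- **(b)** $\|\nabla_vP_r[b^N_t(z-\cdot)]\|_q\lesssim r^{-1/\alpha-\sigma}$;
- **(c)** $\|\mu_t\|_{p_0}\lesssim t^{\beta_0/\alpha}=t^{\sigma-\gamma}$;
- **(d)** $\|F_t\|_\infty+t^{1/\alpha}\|\nabla_vF_t\|_\infty+t^{1+1/\alpha}\|\nabla_xF_t\|_\infty\lesssim t^{-\Lambda/\alpha}\lesssim t^{-\gamma}$;
- **(e)** $\|b^N_t*\mu_t-F_t\|_\infty\lesssim N^{-\beta\zeta}t^{-\gamma}$.

*Proof.* (a) Let $\ell=N^{(1+\alpha)\zeta}\le N^3$. By scaling and shear invariance, every derivative of $\phi^N_t$ of order $k\ge0$ has $p_b'$-norm $\lesssim N^{\zeta\mathsf d(p_b)}\ell^k$. Apply Lemma 2 with $f=b_t$, $p=p_b$, $\tilde p=p_b'$ and $s=-\beta_b+\varepsilon/6$, first to $g=\phi^N_t$ and then to $g=\nabla\phi^N_t$. Both bounds follow, since $N^{\zeta\mathsf d(p_b)}\ell^s\le Q$.

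(b) By (6), and since $\phi^N_t$ is a probability density, $b^N_t(z-\cdot)$ is bounded in $\mathbf B^{-\alpha\sigma}_q$ uniformly in $N,t,z$. Use (4) and Lemma 2 with $g=G_r$, $\tilde p=(1,1)$, $A=\ell=r^{-1/\alpha}$ and $s=\alpha\sigma$.

(c) Put $\ell=t^{-1/\alpha}$. The bounds $K_0,K_4<\infty$ give
$$\|R_j\mu_t\|_{p_0}\lesssim2^{-j\beta_0}\min\{1,(\ell2^{-j})^4\}.$$
Sum over $j$ using (7).

(d) The last display and (6) give
$$\|R_jF_t\|_\infty\le\|\tilde R_jb_t\|_q\|R_j\mu_t\|_{p_0}\lesssim2^{j\Lambda}\min\{1,(\ell2^{-j})^4\}.$$
Apply Bernstein's inequality and (7) with $s=\Lambda$, $\Lambda+1$ and $\Lambda+1+\alpha$. All three values lie in $(0,4)$.

(e) We have $b^N_t*\mu_t=F_t*\phi^N_t$. A point $h$ in the support of $\phi^N_t$ satisfies $|h_v|\lesssim N^{-\zeta}$ and $|h_x|\lesssim tN^{-\zeta}+N^{-(1+\alpha)\zeta}$. Put $y=N^{-\zeta}t^{-1/\alpha}$. By (d), and since $\beta<1$,
$$|F_t(z-h)-F_t(z)|\lesssim t^{-\Lambda/\alpha}\min\{1,y+y^{1+\alpha}\}\lesssim t^{-\Lambda/\alpha}y^\beta=N^{-\beta\zeta}t^{-\gamma}.$$
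Integrate against $\phi^N_t(h)\,dh$. ∎

By (a), system (2) has a unique strong solution, and the particles are exchangeable. We use the usual augmentation of the filtration generated by the initial data and the noises.

## 3. The force error

Define
$$\eta_t=\mu^N_t-\mu_t,\qquad D_t=\max_{i\le N}\big|(F^N_t-F_t)(Z^{N,i}_t)\big| .$$

**Proposition 4.** *For all $t\in(0,T]$, $\ \|D_t\|_{L^2(\Omega)}\lesssim\delta\,t^{-\gamma}$.*

### Step 0. An exponent, a kernel and a stopping time

Fix $m\ge2$, independent of $N$ and with conjugate exponent $m'$, so large that
$$\kappa:=\frac1{m'}-\frac1\alpha-\gamma>0,\qquad \frac{16d}m\le\frac\varepsilon2,\qquad \delta^m\lesssim N^{-2}.\tag{8}$$
This is possible by (3), and because both exponents in $\delta$ are negative. From now on, $\|\cdot\|_{L^m}$ is the norm of $L^m(\Omega)$, and $L^{m'}(0,t)$ refers to the variable $s$.

For $0<s<t$ put
$$k(t,s)=t^\sigma(t-s)^{-1/\alpha-\sigma}\ \ge\ (t-s)^{-1/\alpha}.$$
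For $c\in\{0,\gamma\}$, and uniformly in $\lambda\ge1$, we have
$$\big\|e^{\lambda s}k(t,s)s^{-\gamma-c}\big\|_{L^{m'}(0,t)}\lesssim\lambda^{-\kappa}e^{\lambda t}t^{-c}.\tag{9}$$
To see this, use $e^{-\lambda(t-s)}\le(\lambda(t-s))^{-\kappa}$ and substitute $s=tu$. The resulting Beta integral converges because, by (3) and (8), both $\frac1\alpha+\sigma+\kappa$ and $2\gamma$ are less than $\frac1{m'}$.

With $\inf\emptyset=\infty$, let $\tau=\tau_1\wedge\tau_2$, where
$$\tau_1=\inf\Big\{t\le T:\int_0^t(s^\gamma D_s)^m\,ds\ge1\Big\},\qquad \tau_2=\inf\Big\{t\in[0,T]:\max_i|Z^{N,i}_t|>N^4\Big\}.$$
By Hölder's inequality, every nonnegative measurable process $Y$ satisfies, pathwise,
$$\int_0^{t\wedge\tau}(s^{-\gamma}+D_s)\,Y_s\,ds\lesssim\big\|s^{-\gamma}\mathbf 1_{s<\tau}Y_s\big\|_{L^{m'}(0,t)}.\tag{10}$$

### Step 1. Duhamel's formula and the noise

Fix $t$ and a bounded continuous function $f:\mathbb R^{2d}\to\mathbb R$. Put $g_s=\nabla_vP_{t-s}f$, and for $0\le u\le t$ let
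$$M^i_u=P_{t-u}f(Z^{N,i}_u)-\langle\mu_0,P_tf\rangle-\int_0^u(F^N_s\cdot g_s)(Z^{N,i}_s)\,ds .$$
For $u<t$ the function $P_{t-u}f$ is smooth with bounded spatial derivatives. By Itô's formula, $M^i-M^i_0$ is therefore, on $[0,t)$, a stochastic integral against $L^i$ if $\alpha=2$, and against its compensated jump measure if $\alpha<2$.

For fixed $N$, the process $M^i$ is bounded, by (5) and Lemma 3(a). It is almost surely continuous at $u=t$, because $P_rf\to f$ locally uniformly as $r\downarrow0$ and $L^i$ has no fixed jump times. So $M^i$ is a centred martingale on $[0,t]$. Independence of the noises gives $[M^i-M^i_0,M^j-M^j_0]=0$ for $i\ne j$.

The same computation for the solution of (1), followed by taking expectations, gives
$$\langle\mu_t,f\rangle=\langle\mu_0,P_tf\rangle+\int_0^t\langle\mu_s,F_s\cdot g_s\rangle\,ds.$$
Put $\mathcal M_t(f)=\frac1N\sum_iM^i_t$ and subtract:
$$\langle\eta_t,f\rangle=\mathcal M_t(f)+\int_0^t\Big(\langle\eta_s,F_s\cdot g_s\rangle+\langle\mu^N_s,(F^N_s-F_s)\cdot g_s\rangle\Big)\,ds.\tag{11}$$

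We claim that
$$\|\mathbf 1_{t<\tau}\,\mathcal M_t(f)\|_{L^m}\lesssim N^{-1/2}\|f\|_\infty.\tag{12}$$
The variables $M^i_0$ are independent, centred and bounded by $2\|f\|_\infty$. Their average satisfies this bound by Hoeffding's inequality.

Next let $\tilde M^i_u=M^i_{u\wedge\tau}-M^i_0$. We have $|F^N_s(Z^{N,i}_s)|\lesssim s^{-\gamma}+D_s$ and $\|g_s\|_\infty\lesssim k(t,s)\|f\|_\infty$. So (10), and (9) with $c=0$ and $\lambda=1$, give
$$\sup_{u\le t}|\tilde M^i_u|\lesssim\|f\|_\infty,$$
now uniformly in $N$. The Burkholder–Davis–Gundy inequality states that $\|\sup_{u\le t}|M_u|\|_{L^m}^2$ and $\|[M]_t\|_{L^{m/2}}$ are comparable for real càdlàg martingales starting at $0$. Using it in both directions, together with the vanishing of the cross brackets, we get
$$\Big\|\sum_i\tilde M^i_t\Big\|_{L^m}^2\lesssim\sum_i\big\|[\tilde M^i]_t\big\|_{L^{m/2}}\lesssim\sum_i\Big\|\sup_{u\le t}|\tilde M^i_u|\Big\|_{L^m}^2\lesssim N\|f\|_\infty^2 .$$
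This proves (12).

### Step 2. A stable class of test functions

For bounded continuous $f$, define
$$\|f\|_{(t)}=Q^{-1}\|f\|_\infty+\sup_{0<r\le t}r^{1/\alpha+\sigma}\|\nabla_vP_rf\|_q\ \in[0,\infty].$$
By Lemma 3(a,b), each component of $b^N_t(z-\cdot)$ has $\|\cdot\|_{(t)}\lesssim1$.

Suppose $\|f\|_{(t)}\le1$ and $0<s<t$, and put $g_s=\nabla_vP_{t-s}f$ as before. Then
$$\|g_s\|_\infty\lesssim Q\,k(t,s),\qquad s^\sigma\|g_s\|_q\le k(t,s).$$
By (5), any bounded continuous $h$ satisfies $\|h\|_{(s)}\lesssim Q^{-1}\|h\|_\infty+s^\sigma\|h\|_q$. Since $s^\gamma|F_s|\lesssim1$, it follows that
$$\big\|s^\gamma F_s\cdot g_s\big\|_{(s)}+\big\|\,|g_s|\,\big\|_{(s)}\lesssim k(t,s).\tag{13}$$
By Hölder's inequality and Lemma 3(c), we also have
$$\langle\mu_s,|g_s|\rangle\lesssim s^{\sigma-\gamma}\|g_s\|_q\le s^{-\gamma}k(t,s).\tag{14}$$

### Step 3. The linear estimate

Let $\mathcal G=\{z\in N^{-4}\mathbb Z^{2d}:|z|\le N^4\}$ and $n=d\,|\mathcal G|\lesssim N^{16d}$. For a number $\lambda\ge1$ to be chosen, put
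$$S=\sup_{0<t\le T}\ \sup_{\|f_1\|_{(t)},\dots,\|f_n\|_{(t)}\le1}\ t^\gamma e^{-\lambda t}\,\Big\|\mathbf 1_{t<\tau}\max_{j\le n}|\langle\eta_t,f_j\rangle|\Big\|_{L^m}.$$
The test functions are deterministic, and the supremum over them is outside the expectation. Clearly $S\le2T^\gamma Q<\infty$. Until $\lambda$ is fixed, all implicit constants are independent of it.

*First, $S$ controls the force error.* Write
$$F^N_s-F_s=b^N_s*\eta_s+(b^N_s*\mu_s-F_s).$$
For $s<\tau$, every particle is within $\sqrt{2d}\,N^{-4}$ of $\mathcal G$. So Lemma 3(a,e) gives
$$D_s\lesssim\max_{z\in\mathcal G}|\langle\eta_s,b^N_s(z-\cdot)\rangle|+QN^{-1}+N^{-\beta\zeta}s^{-\gamma}.$$
The maximum involves $n$ scalar test functions, each with $\|\cdot\|_{(s)}\lesssim1$. Hence
$$\|\mathbf 1_{s<\tau}D_s\|_{L^m}\lesssim(S+\delta)\,e^{\lambda s}s^{-\gamma}.\tag{15}$$

*Second, we bound $S$.* Fix $t$ and $f_1,\dots,f_n$ with $\|f_j\|_{(t)}\le1$, and put $g^j_s=\nabla_vP_{t-s}f_j$. By (12), (8) and (3),
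$$\Big\|\mathbf 1_{t<\tau}\max_j|\mathcal M_t(f_j)|\Big\|_{L^m}\lesssim n^{1/m}QN^{-1/2}\lesssim\delta.\tag{16}$$
Since $\mu^N_s=\eta_s+\mu_s$ is carried by the particles,
$$|\langle\mu^N_s,(F^N_s-F_s)\cdot g^j_s\rangle|\le D_s\langle\eta_s,|g^j_s|\rangle+D_s\langle\mu_s,|g^j_s|\rangle .$$
By (14), the integrand in (11) for $f_j$ therefore has absolute value $\lesssim(s^{-\gamma}+D_s)Y_s$, where
$$Y_s=\max_j|\langle\eta_s,s^\gamma F_s\cdot g^j_s\rangle|+\max_j|\langle\eta_s,|g^j_s|\rangle|+k(t,s)D_s .$$
Bound the first two terms by (13) and the definition of $S$, and the third by (15). This gives
$$\|\mathbf 1_{s<\tau}Y_s\|_{L^m}\lesssim(S+\delta)\,e^{\lambda s}s^{-\gamma}k(t,s).$$
Now combine (11), (16) and (10). Minkowski's integral inequality, which applies because $m\ge m'$, and then (9) yield
$$\begin{aligned}
\Big\|\mathbf 1_{t<\tau}\max_j|\langle\eta_t,f_j\rangle|\Big\|_{L^m}
&\lesssim\delta+\Big\|s^{-\gamma}\|\mathbf 1_{s<\tau}Y_s\|_{L^m}\Big\|_{L^{m'}(0,t)}\\
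&\lesssim\delta+(S+\delta)\,\lambda^{-\kappa}e^{\lambda t}t^{-\gamma}.
\end{aligned}$$
Thus $S\le C\delta+C\lambda^{-\kappa}(S+\delta)$. Fix $\lambda$, independent of $N$, with $C\lambda^{-\kappa}\le\frac12$. Then $S\lesssim\delta$, and (15) becomes
$$\|\mathbf 1_{t<\tau}\,t^\gamma D_t\|_{L^m}\lesssim\delta\qquad(0<t\le T).\tag{17}$$

### Step 4. Removing the stopping time

Since $\alpha>1$, we have $\mathbb E\sup_{t\le T}|L_t|<\infty$. Together with $\mathbb E|\xi_1|<\infty$ and $\|F^N_t\|_\infty\lesssim Q$, this gives $\mathbb E\sup_{t\le T}|Z^{N,i}_t|\lesssim Q$. By Markov's inequality and a union bound,
$$\mathbb P(\tau_2\le T)\lesssim N\cdot QN^{-4}\le N^{-2}.$$
On the event $\{\tau=\tau_1\le T\}$ we have $\int_0^T\mathbf 1_{s<\tau}(s^\gamma D_s)^m\,ds=1$. By (17) and (8), this event has probability $\lesssim\delta^m\lesssim N^{-2}$. Hence $\mathbb P(\tau\le T)\lesssim N^{-2}$.

By Lemma 3(a,d), $t^\gamma D_t\lesssim Q$ always. Therefore
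$$\|t^\gamma D_t\|_{L^2}\lesssim\|\mathbf 1_{t<\tau}\,t^\gamma D_t\|_{L^m}+Q\,\mathbb P(\tau\le T)^{1/2}\lesssim\delta+QN^{-1}\lesssim\delta .$$
This proves Proposition 4. ∎

## 4. Proof of Theorem 1

### Total variation

By exchangeability, $\mathbb E\eta_t=\operatorname{Law}(Z^{N,1}_t)-\mu_t$. Its total variation norm is the supremum of $|\langle\mathbb E\eta_t,f\rangle|$ over continuous $f$ with $\|f\|_\infty\le1$. It vanishes at $t=0$. For a new parameter $\lambda\ge1$, put
$$S'=\sup_{t\le T}e^{-\lambda t}\|\mathbb E\eta_t\|_{\rm var}\le2.$$
Take expectations in (11), recalling that $\mathbb E\mathcal M_t(f)=0$. By (5), Lemma 3(d), Proposition 4, and (9) with $c=0$,
$$\begin{aligned}
\|\mathbb E\eta_t\|_{\rm var}
&\lesssim\int_0^t(t-s)^{-1/\alpha}\big(s^{-\gamma}e^{\lambda s}S'+\mathbb ED_s\big)\,ds\\
&\lesssim(S'+\delta)\int_0^te^{\lambda s}k(t,s)s^{-\gamma}\,ds\ \lesssim\ (S'+\delta)\,\lambda^{-\kappa}e^{\lambda t}.
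\end{aligned}$$
The constants do not depend on $\lambda$. Choosing $\lambda$ large gives $S'\lesssim\delta$, which is the first estimate.

### The strong solution

Let $(X,V)$ and $(\tilde X,\tilde V)$ be càdlàg paths with $X_t=x+\int_0^tV_s\,ds$ and $\tilde X_t=x+\int_0^t\tilde V_s\,ds$, for the same $x$. Put $W_t=\sup_{s\le t}|V_s-\tilde V_s|$. Then $|X_t-\tilde X_t|\le tW_t$, so Lemma 3(d) gives
$$|F_t(X_t,V_t)-F_t(\tilde X_t,\tilde V_t)|\le\big(t\|\nabla_xF_t\|_\infty+\|\nabla_vF_t\|_\infty\big)W_t\le a(t)W_t,\tag{18}$$
where $a(t)=Ct^{-(1+\Lambda)/\alpha}$. The function $a$ is integrable on $(0,T]$ because $\Lambda<\alpha-1$.

Regard $F$ as the fixed field given by Theorem A. For a starting point $(x,v)$ and a noise path $L$, consider the Picard map
$$V\longmapsto\Big(v+L_t+\int_0^tF_s\Big(x+\int_0^sV_u\,du,\ V_s\Big)\,ds\Big)_{t\le T}.$$
By (18), it is a contraction on càdlàg paths for the norm $\sup_t\exp(-2\int_0^ta)\,|V_t|$. So the equation with drift $F$ has exactly one solution, and this solution is a measurable, non-anticipating function of the starting point and the noise.

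The weak solution in Theorem A is this function of its own data. Hence the solution $Z^i$ built from $(\xi_i,L^i)$ has marginals $\mu_t$, and it solves (1). By weak uniqueness, any other solution of (1) with these data has the same drift $F$, so it equals $Z^i$.

### The pathwise estimate

The paths $Z^{N,i}$ and $Z^i$ have the same starting point and the same noise. Put $W^i_t=\sup_{s\le t}|V^{N,i}_s-V^i_s|$. Subtracting the two equations and using (18) gives
$$W^i_t\le\int_0^tD_s\,ds+\int_0^ta(s)W^i_s\,ds .$$
By Gronwall's lemma and the bound $|X^{N,i}_t-X^i_t|\le TW^i_T$,
$$\max_{i\le N}\sup_{t\le T}|Z^{N,i}_t-Z^i_t|\lesssim\int_0^TD_s\,ds\qquad\text{almost surely}.$$
By Proposition 4, the right side has $L^2(\Omega)$ norm $\lesssim\delta\int_0^Ts^{-\gamma}\,ds\lesssim\delta$. This proves Theorem 1, and with it Theorem B. ∎
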